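\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\welfare}{\mathrm{Welfare}}
\newcommand{\opt}{\mathrm{OPT}}

\title{A Short Proof of Stability for Dynamic Posted Prices in the Blockchain Transaction Fee Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A blockchain can sell its limited block space at a posted price that is revised after every block. Such a market is predictable only if the price settles when demand does. Ferreira, Moroz, Parkes, and Stern~\cite{fmps} introduced the truncated welfare-based dynamic posted-price mechanism and proved that it is asymptotically stable when its kernel is $L$-Lipschitz and strictly concave and its step size is at most $1/(L+1)$. Their proof combines the Banach contraction principle with a case analysis that runs through ten claims.

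We prove this theorem in a few lines, with the same hypotheses and the same step sizes. The reason is that, for these step sizes, the expected price update is a nondecreasing function, so the iteration can never cross the equilibrium. The proof invokes no fixed point theorem. We also give a short proof of the accompanying welfare guarantee, which doubles its constant (from $1/4$ to $1/2$ at the recommended truncation parameter), and we show that concavity can be dropped for distributions with full support.
\end{abstract}

\tableofcontents

\section{Introduction}

Users of a blockchain compete for a small number of slots in each block. If slots are sold by first-price auction, a user has to guess what everyone else will bid. A posted price removes the guesswork, but the protocol must then find a good price without knowing the demand. Ethereum's EIP-1559 does so by raising or lowering a base fee according to how full the previous block was~\cite{roughgarden}.

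Ferreira, Moroz, Parkes, and Stern~\cite{fmps} proposed using the winning bids as well. Their \emph{truncated welfare-based dynamic posted-price} (TWDPP) mechanism moves a price $q$, in expectation, to
$$g(q) = \alpha K(q) + (1-\alpha) q,$$
where $\alpha$ is a step size and the \emph{kernel} $K$ depends on the distribution of values. Their main theorem concerns values bounded by $\bar a$. It says that if $K$ is $L$-Lipschitz and strictly concave on $[0,\bar a]$, and $\alpha \leq 1/(L+1)$, then the iterates of $g$ converge to one equilibrium price from every positive initial price. They also show that the mechanism is incentive compatible and that the equilibrium price secures a constant fraction of the optimal welfare.

In this paper, we give a short and self-contained proof of the main theorem (Theorem~\ref{thm:stability}), including the general fixed point result behind it (Lemma~\ref{lemma:iteration}). We then shorten the welfare analysis and gain a factor of two (Theorem~\ref{thm:welfare}). As a by-product, we obtain stability for kernels that are not concave (Theorem~\ref{thm:no-concavity}). No result from~\cite{fmps}, or from any other work we cite, is assumed.

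\subsection{Brief technical overview}

\noindent\textbf{Why do prices converge?} The kernel rises and then falls. Accordingly, the proof in~\cite[Section~7.1 and Appendix~D.1]{fmps} treats $g$ as a function with an increasing branch and a decreasing branch. It builds an invariant interval on which $g$ is a contraction and follows the iterates from one branch to the other. But there is no decreasing branch. The term $\alpha K(q)$ falls at rate at most $\alpha L$, the term $(1-\alpha)q$ rises at rate $1-\alpha$, and the hypothesis $\alpha \leq 1/(L+1)$ says exactly that $\alpha L \leq 1-\alpha$.

\vspace{1mm}\noindent\textbf{Why is the limit always the same?} We name the limit in advance: it is the largest $z$ with $K(z) \geq z$. Above $z$ the price falls, by the choice of $z$. Below $z$ a positive price rises, by concavity. Since $g$ is nondecreasing, no step passes $z$. Existence, uniqueness, and convergence therefore come out of a single argument.

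\vspace{1mm}\noindent\textbf{Why is the limit a good price?} The ratio $K(q)/((1+\delta)q)$, where $\delta$ is the truncation parameter, lies between the probability that a block is full and the expected fraction of slots sold. At a positive equilibrium this ratio is $1/(1+\delta)$. So many slots are sold, which yields revenue, and the block often has room, which yields surplus for the bidders. Welfare is the sum of the two.

\subsection{Related work}

The only earlier proof of the main theorem that we know of is the original one~\cite{fmps}. We keep its one-line use of strict concavity and its appeal to the convergence of bounded monotone sequences. We dispense with its reduction between two classes of functions, its contraction estimates, its case analysis, and its appeals to Banach's theorem, the intermediate value theorem, and the uniqueness theorem of Kennan~\cite{kennan}.

The ideas we use in their place are classical. The closest result is that of Hillam~\cite{hillam}, who extended a theorem of Krasnoselskii~\cite{krasnoselskii} on the real line: if $f$ is an $L$-Lipschitz self-map of a compact interval and $\alpha = 1/(L+1)$, then the iterates of $\alpha f(x) + (1-\alpha)x$ converge monotonically to some fixed point of $f$. The fact that this step size prevents overshooting is thus Hillam's. That theorem lets the limit depend on the starting point, and $0$ is always a fixed point of $K$. A proof of stability through it would need, in addition to Hillam's argument, a uniqueness argument and an argument excluding $0$ when a positive fixed point exists. Lemma~\ref{lemma:iteration} does the three jobs together. Making a Lipschitz map monotone by adding a multiple of the identity is also a standard device; see Chipot, Luthra, and Sauter~\cite[Appendix~A]{chipot} for a recent use. Convergence for monotone maps with a concavity or scaling property is well understood~\cite{kennan,yates}, and a footnote in~\cite{fmps} mentions the increasing case. Our contribution is to notice that the main theorem already falls under that case.

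Our welfare proof uses the decomposition into revenue and surplus from the prophet inequality of Samuel-Cahn~\cite{samuelcahn}, in the multi-unit form given by Chawla, Devanur, and Lykouris~\cite{cdl}. Ganesh et al.~\cite{ganesh} study the two quantities involved, which they call throughput and availability, with applications to transaction fees. The bound on the probability of a full block at equilibrium, and the way independence is used, are as in~\cite{fmps}.

Other fee dynamics have been analyzed by other means. Leonardos et al.~\cite{leonardos} use a Lyapunov function to prove global convergence of EIP-1559 in a non-atomic model. Fassman et al.~\cite{fassman} prove local stability of a similar rule for pricing bandwidth.

\section{Model}

We work in the model of~\cite{fmps} and recall the parts we need.

\subsection{Preliminaries}

Each block has $m \geq 1$ slots. At each time step, $n \geq 1$ new bidders arrive, with nonnegative values $v_1, \ldots, v_n$ drawn i.i.d.\ from a continuous (that is, atomless) distribution $F$. Bidders and miners are myopic: they care only about the current block.

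\begin{definition}[Random maximal allocation]
At posted price $q$, a bidder is \emph{eligible} if she bids at least $q$. If at most $m$ bidders are eligible, each receives a slot. Otherwise, a uniformly random set of $m$ eligible bidders receives the slots. Each winner pays $q$ to the miner.
\end{definition}

Except in Proposition~\ref{prop:ic}, which justifies the assumption, bids equal values. Let $N(q)$ be the number of bidders with $v_i \geq q$, and let $x_i(q) \in \{0,1\}$ indicate whether bidder $i$ wins at price $q$.

\begin{definition}[Revenue and welfare]
The expected revenue and welfare at price $q$ are
$$\rev(q) := q \cdot \E[\min\{N(q), m\}], \qquad \welfare(q) := \E\Big[\sum_{i=1}^n v_i\, x_i(q)\Big].$$
The \emph{optimal welfare} $\opt$ is the expected sum of the $\min\{m,n\}$ highest values.
\end{definition}

\subsection{Dynamic posted-price mechanisms}

A \emph{price update rule} $T$ maps the current price $q$ and the set $B$ of winners, with their bids $b_i$, to the next price $T(q,B)$. Write $E_T(q) := \E[T(q,B)]$. The \emph{fixed-point iteration} of a function $g$ from $q_0$ is the sequence given by $q_{t+1} = g(q_t)$.

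\begin{definition}[Asymptotic stability]
A mechanism with update rule $T$ is \emph{asymptotically stable} with respect to $F$ if there is a price $z \geq 0$ such that the fixed-point iteration of $E_T$ converges to $z$ from every $q_0 > 0$. We call $z$ the \emph{equilibrium price}.
\end{definition}

\section{Asymptotically Stable Update Rules via Monotonicity}

The following lemma contains the whole stability argument. Its strictly concave case is the main technical result of~\cite{fmps}.

\begin{lemma}\label{lemma:iteration}
Let $f : \real_{\geq 0} \to \real_{\geq 0}$ be $L$-Lipschitz and vanish on $[\bar a, \infty)$. Suppose that $f$ is strictly concave on $[0, \bar a]$, or merely that $f(q)/q$ is strictly decreasing on $(0, \bar a]$. If $0 < \alpha \leq \frac{1}{L+1}$, then from every $q_0 > 0$ the fixed-point iteration of $g(q) = \alpha f(q) + (1-\alpha) q$ converges monotonically to the largest fixed point of $f$.
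\end{lemma}

\begin{proof}
Strict concavity and $f(0) \geq 0$ give $f(x) > \frac{x}{y} f(y)$ for $0 < x < y \leq \bar a$, so $f(q)/q$ is strictly decreasing on $(0,\bar a]$ under either hypothesis. The function $g$ is nondecreasing, because for $x < y$,
$$g(y) - g(x) \geq (1 - \alpha - \alpha L)(y - x) \geq 0.$$

The set $\{q \geq 0 : f(q) \geq q\}$ is closed, contains $0$, and lies in $[0, \bar a]$. Let $z$ be its maximum. For $q > z$ we have $f(q) < q$, and so $f(z) = z$ by continuity. For $0 < q < z$ we have $f(q)/q > f(z)/z = 1$. Since $g(q) - q = \alpha(f(q) - q)$, and $g$ is nondecreasing with $g(z) = z$,
\begin{equation}\label{eq:toward}
q < g(q) \leq z \quad \text{for } 0 < q < z, \qquad\qquad z \leq g(q) < q \quad \text{for } q > z.
\end{equation}
Hence the iteration is monotone and stays in the closed interval with endpoints $q_0$ and $z$. Its limit is a fixed point of $g$ by continuity, and by~\eqref{eq:toward} the only fixed point in that interval is $z$.
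\end{proof}

\section{The Truncated Welfare-Based Dynamic Posted-Price Mechanism}

\begin{definition}[TWDPP mechanism~\cite{fmps}]
Fix $\alpha \in (0,1)$ and $\delta > 0$. The TWDPP mechanism uses the random maximal allocation and the update rule
$$T(q,B) := (1-\alpha) q + \alpha \cdot \begin{cases}
\frac{1}{m} \sum_{i \in B} \min\{b_i, (1+\delta) q\} & \text{if } |B| < m,\\
(1+\delta) q & \text{if } |B| = m.
\end{cases}$$
\end{definition}

For completeness, we recall the incentive guarantee together with the argument of~\cite{fmps}, which is already short.

\begin{proposition}\label{prop:ic}
In the TWDPP mechanism, the random maximal allocation maximizes the revenue of a myopic miner. Under this allocation, truthful bidding maximizes the expected utility of a myopic bidder for any fixed bids of the others.
\end{proposition}

\begin{proof}
The miner nets $q$ for each real eligible bid in the block and nothing for a fake bid, so it is optimal to include as many real eligible bids as fit. A winning bidder has utility $v_i - q$. Her chance of winning is zero for bids below $q$ and is the same for all bids of at least $q$, so bidding $v_i$ is optimal.
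\end{proof}

With truthful bids, $E_T(q) = \alpha K(q) + (1-\alpha) q$, where the \emph{kernel} is $K(q) := \E[k(q)]$ and
\begin{equation}\label{eq:kernel}
k(q) := \begin{cases}
\frac{1}{m} \sum_{i : v_i \geq q} \min\{v_i, (1+\delta) q\} & \text{if } N(q) < m,\\
(1+\delta) q & \text{if } N(q) \geq m.
\end{cases}
\end{equation}

\subsection{Stability}

We now obtain the main theorem of~\cite[Section~7.1]{fmps}.

\begin{theorem}\label{thm:stability}
Suppose that no value exceeds $\bar a$, and that $K$ is $L$-Lipschitz and strictly concave on $[0, \bar a]$. If $\alpha \leq \frac{1}{L+1}$, then the TWDPP mechanism is asymptotically stable with respect to $F$.
\end{theorem}

\begin{proof}
For $q \geq \bar a$ we have $N(q) = 0$ almost surely, so $K(q) = 0$. In particular, the nonnegative function $K$ is $L$-Lipschitz on all of $\real_{\geq 0}$. Apply Lemma~\ref{lemma:iteration} with $f = K$ and $g = E_T$.
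\end{proof}

\vspace{1mm}\noindent\textit{Remark.} Like the original proof, this one does not need the values to be independent or identically distributed. It also covers the utilization-based mechanism of~\cite[Section~6]{fmps}, which is modeled on EIP-1559 and has kernel $(1+\delta)\rev(q)/m$. If values are at most $\bar a$ and $\rev$ is $L$-Lipschitz and strictly concave on $[0,\bar a]$, Lemma~\ref{lemma:iteration} shows that this mechanism is stable for $\alpha \leq \frac{1}{L(1+\delta)/m + 1}$, the range obtained there.

\subsection{Welfare guarantee at equilibrium}

The next bound is twice the one in~\cite[Section~7.2]{fmps}. For $\delta = 1$, it gives half of the optimal welfare.

\begin{theorem}\label{thm:welfare}
If $q$ is a positive fixed point of $E_T$, or the equilibrium price of the TWDPP mechanism, then
$$\welfare(q) \geq \frac{\min\{1, \delta\}}{1+\delta} \cdot \opt.$$
\end{theorem}

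\begin{proof}
From~\eqref{eq:kernel}, every price $p$ satisfies
\begin{equation}\label{eq:sandwich}
(1+\delta)\, p \cdot \Pr[N(p) \geq m] \;\leq\; K(p) \;\leq\; \frac{1+\delta}{m} \cdot \rev(p).
\end{equation}
Let $q$ be a positive fixed point of $E_T$, so that $K(q) = q$. Then~\eqref{eq:sandwich} gives $\Pr[N(q) < m] \geq \frac{\delta}{1+\delta}$ and $\rev(q) \geq \frac{mq}{1+\delta}$. An eligible bidder $i$ wins whenever fewer than $m$ of the other bidders are eligible. The latter event is independent of $v_i$ and contains the event $N(q) < m$. Writing $u^+ = \max\{u, 0\}$, we get
$$\welfare(q) = \rev(q) + \sum_{i=1}^n \E[(v_i - q)^+ x_i(q)] \geq \frac{mq}{1+\delta} + \frac{\delta}{1+\delta} \sum_{i=1}^n \E[(v_i - q)^+].$$
On the other hand, $v_i \leq q + (v_i - q)^+$ implies $\opt \leq mq + \sum_{i=1}^n \E[(v_i - q)^+]$. Comparing the two bounds proves the claim for positive fixed points.

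Now let $q$ be the equilibrium price. The function $k$ is continuous at any price that equals no $v_i$, so $K$ is continuous by bounded convergence, and $q$ is a fixed point. Only the case $q = 0$ remains. If $n \geq m$, then $\Pr[N(p) \geq m] \to 1$ as $p \to 0$, so~\eqref{eq:sandwich} gives $E_T(p) > p$ for all small $p > 0$. The iterates, which are positive, then cannot tend to $0$. Thus $n < m$, every bidder wins at price $0$, and $\welfare(0) = \opt$.
\end{proof}

\begin{example}
For $\delta \geq 1$ the constant is best possible, even under the hypotheses of Theorem~\ref{thm:stability}. Take $n = m = 1$ and $F(x) = x^j$ on $[0,1]$, with $j \geq 1$. The kernel $K(q) = (1+\delta) q (1 - q^j)$ is Lipschitz and strictly concave on $[0,1]$. At its largest fixed point the slot sells with probability $\frac{1}{1+\delta}$, so the welfare is at most $\frac{1}{1+\delta}$. Meanwhile, $\opt = \frac{j}{j+1} \to 1$ as $j \to \infty$.
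\end{example}

\subsection{Stability without concavity}\label{sec:no-concavity}

The proofs of the results of~\cite{fmps} on the TWDPP mechanism are now complete. We close with an extension, motivated by the fact that concavity fails in very simple markets.

\begin{example}
Let $n = m = 2$ and $\delta = 1$, and let $F$ be uniform on $[0,1]$. For $q \in [\frac12, 1]$, we have $K(q) = \frac12 q (1 - q^2) + 2q(1-q)^2$. Thus $K''(q) = 9q - 8$, which is positive on $(\frac89, 1)$.
\end{example}

\begin{theorem}\label{thm:no-concavity}
Suppose that no value exceeds $\bar a$, that $F$ is strictly increasing on $[0, \bar a]$, and that $K$ is $L$-Lipschitz. If $\alpha \leq \frac{1}{L+1}$, then the TWDPP mechanism is asymptotically stable with respect to $F$. If $F$ has a density bounded by $\rho$, the Lipschitz hypothesis holds with $L = (1+\delta)(1 + n \rho \bar a)$.
\end{theorem}

The idea is that Lemma~\ref{lemma:iteration} only needs $K(q)/q$ to decrease, and the update rule makes $k(q)/q$ nonincreasing for every profile of values. The proof is in Appendix~\ref{sec:appendix}.

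\section{Conclusion}

At the step sizes considered in~\cite{fmps}, the expected update of the TWDPP mechanism preserves the order of prices. Stability follows because every step points toward the largest fixed point and none can pass it. The welfare guarantee follows from bounding the kernel once from above and once from below.

\subsection{Future work}

Asymptotic stability, here and in~\cite{fmps}, concerns the iteration of the expected update. Realized prices form a Markov chain whose update drops abruptly whenever the price passes a bid, so our argument does not apply to it. It would be useful to have an equally short analysis of the long-run welfare of that chain. We also leave open the best constant in Theorem~\ref{thm:welfare} for $\delta < 1$.

\appendix

\section{Omitted Proof from Section~\ref{sec:no-concavity}}\label{sec:appendix}

\begin{proof}[Proof of Theorem~\ref{thm:no-concavity}]
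As before, $K$ is nonnegative and vanishes on $[\bar a, \infty)$. Fix $0 < x < y \leq \bar a$. We claim that $k(x)/x \geq k(y)/y$ for every profile of values. If $N(x) \geq m$, then $k(x)/x = 1+\delta$, the largest value this ratio can take. Otherwise $N(y) \leq N(x) < m$, and at both prices
$$\frac{k(q)}{q} = \frac{1}{m} \sum_{i=1}^n \mathbf{1}_{v_i \geq q} \cdot \min\Big\{\frac{v_i}{q},\, 1+\delta\Big\},$$
where every term is nonincreasing in $q$. This proves the claim. With probability $(F(y) - F(x))^n > 0$, all values lie in $[x,y)$, in which case $k(x) > 0 = k(y)$. Taking expectations gives $K(x)/x > K(y)/y$, and Lemma~\ref{lemma:iteration} yields stability.

Now suppose that $F$ has a density bounded by $\rho$, and fix $0 \leq x < y \leq \bar a$. If no value lies in $[x,y)$, the same bidders are eligible at both prices, and so $|k(y) - k(x)| \leq (1+\delta)(y-x)$. Some value lies in $[x,y)$ with probability at most $n\rho(y-x)$, and both $k(x)$ and $k(y)$ always belong to $[0, (1+\delta)\bar a]$. Therefore
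$$|K(y) - K(x)| \leq (1+\delta)(1 + n\rho\bar a)(y-x).$$
The bound extends to $\real_{\geq 0}$ because $K$ vanishes on $[\bar a, \infty)$.
\end{proof}

\end{document}
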